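\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{The Exact Trade-off between Books and Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $t(n,b)$ be the least number of triangles in an $n$ vertex graph with more than $n^2/4$ edges, none of which lies in more than $b$ triangles. Such graphs exist only if $b>n/6$. Mubayi found $t(n,b)$ asymptotically when $b/n$ is a constant in $(1/4,1/2)$. For $b<n/4$, Conlon, Fox and Sudakov conjectured the lower bound $b^2(n-4b)$.

We determine $t(n,b)$ exactly for all large $n$ and all $(n+3)/6\le b\le n/2$. It equals $b(\lfloor n/2\rfloor+1-b)$ if $b>n/4$, and
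$$b^2(n-4b+2)-(2b-1)\lceil (n-4b)/2\rceil$$
otherwise. For $b<n/4$ the extremal graph is unique. When $b/n$ stays inside $(1/6,1/4)$, we also show that a surplus of $q=o(n^2)$ edges raises the minimum above $b^2(n-4b)$ by $\Theta(\sqrt q\,n^2)$, and we find the constant.
\end{abstract}

\section{Introduction}

Write $e(G)$ and $t(G)$ for the numbers of edges and triangles of a graph $G$. The triangles on one edge form a book, and $b(G)$ denotes the largest number of triangles in a book. Let $t(n,b,q)$ be the minimum of $t(G)$ over $n$ vertex graphs with $e(G)\ge\lfloor n^2/4\rfloor+q$ and $b(G)\le b$. A graph attaining it is called extremal. Put $t(n,b)=t(n,b,1)$. Asymptotic notation refers to $n\to\infty$.

Two classical results describe the ends of the range of $b$. By Rademacher's theorem (see \cite{E}), $t(n,b)=\lfloor n/2\rfloor$ for $b\ge\lfloor n/2\rfloor$. By a theorem of Edwards and of Khad\v ziivanov and Nikiforov \cite{KN}, $e(G)>n^2/4$ forces $b(G)>n/6$. The values in between were first studied by Mubayi \cite{M}, whose main theorem gives
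$$t(n,b)=b(n/2-b)+o(n^2)$$
when $b/n$ tends to a limit in $(1/4,1/2)$. He also showed that $t(n,b)$ is cubic when the limit is in $(1/6,1/4)$. He asked for the constant in that range, for the scaling windows at $b=n/2$ and $b=n/4$, and for the effect of a larger surplus $q$.

Conlon, Fox and Sudakov \cite{CFS} conjectured that for $n/6\le b<n/4$, every graph with $e(G)\ge\lfloor n^2/4\rfloor$ and $b(G)\le b$, except the balanced complete bipartite graph, has at least $b^2(n-4b)$ triangles. They proved this for $b=n/6$ and for $b\ge0.2495n$. Chen, Ma and Wang \cite{CMW} proved it for $b\le(1/6+\varepsilon)n$, with $\varepsilon>0$ a small constant. Where it holds, the conjecture gives $t(n,b)$ up to an error of $O(n^2)$.

Our main result is an exact formula on both sides of $n/4$. To state it, call a graph a \emph{prism} if it consists of six independent classes $U_1,U_2,U_3,V_1,V_2,V_3$, with all edges between $U_i$ and $U_j$ and between $V_i$ and $V_j$ for $i\ne j$, all edges between $U_i$ and $V_i$, and no others. If $|U_i|=u_i$ and $|V_i|=v_i$, we denote it by $\Pi(u_1,u_2,u_3;v_1,v_2,v_3)$. Throughout, $d=n-4b$.

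\begin{theorem}\label{main}
There is $n_0$ such that for all integers $n>n_0$ and $(n+3)/6\le b\le n/2$,
$$t(n,b)=\begin{cases}
b\,(\lfloor n/2\rfloor+1-b)&\text{if } b>n/4,\\[2pt]
b^2(\lfloor d/2\rfloor+2)+(b-1)^2\lceil d/2\rceil&\text{if } b\le n/4.
\end{cases}$$
If $b<n/4$, the only extremal graph is
$\Pi_{n,b}=\Pi(b,b,\lfloor d/2\rfloor+2;\,b-1,b-1,\lceil d/2\rceil)$.
\end{theorem}

Here are the constructions. For $b>n/4$ we use Mubayi's graph: start with the balanced complete bipartite graph on $n-1$ vertices, and join a new vertex to $b$ vertices of a largest part and to $\lfloor n/2\rfloor+1-b$ vertices of the other. For $b\le n/4$, note that an $n$ vertex prism with $\delta_i=u_i-v_i$ has $n^2/4+Q(\delta)$ edges, where
\begin{equation}\label{Q}
Q(\delta)=\frac{(\delta_1+\delta_2+\delta_3)^2}{4}-\frac{\delta_1^2+\delta_2^2+\delta_3^2}{2}
=\delta_1\delta_2-\frac{(\delta_3-\delta_1-\delta_2)^2}{4}.
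\end{equation}
So $\Pi_{n,b}$ has $\lfloor n^2/4\rfloor+1$ edges. Its classes, and hence its books, have size at most $b$ when $n\le6b-3$.

The second formula in Theorem \ref{main} equals $b^2d+b(6b-n)+O(n)$. Thus the bound conjectured in \cite{CFS} holds for these graphs, but the one surplus edge typically costs quadratically many further triangles. Our second result gives the cost of $q$ surplus edges.

\begin{theorem}\label{surplus}
Fix $\varepsilon>0$. Suppose that $(1/6+\varepsilon)n\le b\le(1/4-\varepsilon)n$ and $1\le q=o(n^2)$. Then
$$t(n,b,q)=b^2(n-4b)+\Big(\frac12+o(1)\Big)\lceil2\sqrt q\,\rceil\,b(6b-n).$$
For large $n$, every extremal graph is a spanning subgraph of a prism whose classes all have size at most $b$.
\end{theorem}

For large $n$, the only pairs with $n/6<b\le n/2$ that Theorem \ref{main} leaves undecided are $n=6b-2$ and $n=6b-1$. We return to them in the last section.

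Near $b=n/4$ we follow \cite{CFS} in splitting the graph into two large independent sets and a small remainder. For smaller $b$ we prove stability and then optimize the class sizes, which is the scheme used near $n/6$ in \cite{CMW}. The ingredient that makes this work for every ratio $b/n$ is Lemma \ref{ineq}.

\section{Tools}

The first tool is Lemma 2.1 of \cite{CFS}, in the case that we need.

\begin{lemma}{\bf (Cut Lemma \cite{CFS})}\label{cut}
An $n$ vertex graph $G$ with at least $n^2/4$ edges has a vertex partition $X\cup Y$ with $e(G[X])+e(G[Y])\le6t(G)/n$.
\end{lemma}

The second is due to Alon, Fischer, Krivelevich and Szegedy.

\begin{lemma}{\bf (Induced Removal Lemma \cite{AFKS})}\label{removal}
Let $\cF$ be a finite family of graphs. If an $n$ vertex graph has $o(n^{|V(F)|})$ induced copies of each $F\in\cF$, then changing $o(n^2)$ pairs gives a graph with no induced copy of any $F\in\cF$.
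\end{lemma}

We take $\cF$ to consist of $K_4$, a triangle plus an isolated vertex, and the two graphs obtained by joining a new vertex to all vertices of $2K_2$ or of the four-vertex path $P_4$.

For the next lemma we measure everything in units of $b$. Given an $n$ vertex graph $G$, put
$$\nu=\frac nb,\qquad \theta=\frac{t(G)}{b^3},\qquad \sigma=\frac{e(G)-n^2/4}{b^2},$$
$$x(w)=\frac{\deg w-n/2}{b},\qquad \tau(w)=\frac{e(G[N(w)])}{b^2}.$$
For a function $f$ on the vertices, write $\int f=b^{-1}\sum_wf(w)$ and $\|f\|^2=\int f^2$. Let $\xi$ be the sum, over $F\in\cF$, of the number of induced copies of $F$ divided by $b^{|V(F)|}$. Call a vertex $w$ \emph{$\eta$-removable} if
$$x(w)<0\qquad\text{and}\qquad\tau(w)>1+7x(w)/\nu+\eta.$$

\begin{lemma}{\bf (Book--Triangle Inequality)}\label{ineq}
Suppose that $b(G)\le b$, $4\le\nu\le6$ and $\sigma>0$.

{\rm(a)} We have $\nu\sigma\le(6-\nu)\theta$.

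{\rm(b)} If $\eta\ge0$ and no vertex is $\eta$-removable, then for some $W\ge0$,
$$3\theta(\theta-\nu+4)+2\eta\theta\ \ge\ (\nu+\theta)\sigma+\frac{\theta W}4+\Big(\|x\|-\frac{\sqrt\nu\,W}{4}\Big)^2+\max\{0,\xi-6W\}.$$
\end{lemma}

Part (a) is contained in an inequality of Bollob\'as and Nikiforov \cite{BN}; it comes out along the way.
\medskip

\proof Let $(\cA f)(w)=b^{-1}\sum_{y\in N(w)}f(y)$ and $\cB f=\cA f+\nu f/2$. Both operators are symmetric. Only edges on which $f$ changes sign contribute negatively to $\int f\cA f$, so $\int f\cA f\ge-\frac12(\int|f|)^2\ge-\frac\nu2\|f\|^2$. Hence $\int f\cB f\ge0$.

Let $b^3t_i(w)$ be the number of triangles with exactly $i$ vertices in $N(w)$, and let $b^2\bar\tau(w)$ be the number of edges disjoint from $N(w)$. Since $b(G)\le b$, we have $t_2+3t_3\le\tau$ and $t_1+3t_0\le\bar\tau$. Also $\cA\tau=t_1+2t_2+3t_3$. Therefore the functions
$$D=\tau+\bar\tau-\theta,\qquad S=\theta+\tau-\cA\tau$$
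satisfy $0\le S\le D$. Summing degrees over $N(w)$ gives $\bar\tau=\tau+\sigma-\cB x$, so
\begin{equation}\label{D}
D=2\tau-\theta+\sigma-\cB x.
\end{equation}
As $\int x=2\sigma$, $\int\tau=3\theta$ and $\int\cB x=\|x\|^2+2\nu\sigma$, we get
\begin{equation}\label{intD}
0\le\int D=(6-\nu)\theta-\nu\sigma-\|x\|^2.
\end{equation}
This proves (a). It also shows that $\sigma\le\theta$ and $\int D\le2\theta$.

Next fix $w$, let $L=G[N(w)]$, and let $u(y)=\deg_L(y)/b\le1$. Put
$$\rho(w)=b^{-2}\sum_{yz\in E(L)}\big(u(y)+u(z)\big).$$
Clearly $\rho\le2\tau$. For a second bound, use $u(y)+u(z)\le1+u(y)u(z)$ and
$$2b^{-2}\sum_{yz\in E(L)}u(y)u(z)=b^{-3}\sum_{f\in E(L)}\ \sum_{y\in N(w)}u(y)\,|N(y)\cap f|\le2\tau^2+3t_3-\pi.$$
Here $b^4\pi(w)$ is the number of induced copies of $2K_2$ and $P_4$ in $L$. To see the last inequality, replace each $|N(y)\cap f|$ by $1$, which gives $2\tau^2$. The pairs $(f,y)$ with $|N(y)\cap f|=2$ add at most $3t_3$, and those with $N(y)\cap f=\emptyset$ subtract at least $\pi$. Consequently $\gamma=\tau+\tau^2-\rho+2t_0+2t_3$ satisfies
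\begin{equation}\label{gamma}
\gamma\ge\tau(\tau-1),\qquad \gamma\ge2t_0+\frac{t_3+\pi}2\ge0,\qquad 2\int\gamma\ge\xi.
\end{equation}
For any triangle, the sum of its three book sizes equals its degree sum minus $n$, plus the number of vertices adjacent to none or all of it. Summing over triangles gives $\int\rho=\nu\theta+2\int x\tau+2\int(t_0+t_3)$, that is,
\begin{equation}\label{tau2}
\int\tau^2=(\nu-3)\theta+2\int x\tau+\int\gamma.
\end{equation}

Put $\kappa=3-\nu/2\ge0$. Multiply (\ref{D}) by $\tau$ and integrate, using (\ref{tau2}) and $\cB\tau=\theta+(1+\nu/2)\tau-S$. This gives
$$\int\tau D=2(\nu-3)\theta-3\theta^2+\theta\sigma+\kappa\int x\tau+\int xS+2\int\gamma.$$
Multiplying (\ref{D}) by $x$ instead gives
$$2\int x\tau=\int xD+2\sigma(\theta-\sigma)+\int x\cB x\ge\int xD.$$
Together with (\ref{intD}), these yield
\begin{equation}\label{key}
3\theta(\theta-\nu+4)\ge(\nu+\theta)\sigma+\|x\|^2+2\int\gamma+\int\Big[\Big(1-\tau+\frac{\kappa x}2\Big)D+xS\Big].
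\end{equation}

Consider the last integrand. Where $x<0$ it is at least $-\eta D$, because $S\le D$, $1+\kappa/2\le7/\nu$, and no vertex is $\eta$-removable. These vertices contribute at least $-2\eta\theta$. Where $x\ge0$ it is at least $(1-\tau)D$, which can be negative only on $Z=\{w:x(w)\ge0,\ \tau(w)>1\}$.

Let $W=\int_Z(\tau-1)$. Since $\tau\le\nu/2\le3$, we have $W\le\frac23\int\tau=2\theta$. Moreover $\cA x\ge\frac12\int x-\frac12\int|x|\ge\sigma-\sqrt\nu\|x\|/2$. So (\ref{D}) gives $D\le2\tau-\theta+\sqrt\nu\|x\|/2$ on $Z$, and the right side of (\ref{key}) is at least
$$(\nu+\theta)\sigma-2\eta\theta+\Big(\|x\|-\frac{\sqrt\nu\,W}4\Big)^2+W\Big(\theta-\frac{\nu W}{16}\Big)+2\int\gamma-2\int_Z\tau(\tau-1).$$
Here $\nu W/16\le3\theta/4$. By (\ref{gamma}), the last two terms sum to at least $\max\{0,\xi-6W\}$. \qed

\begin{lemma}{\bf (Prism Stability Lemma)}\label{stab}
Let $n\le6b$ and $n/b\to4+2p$, where $0<p\le1$. Suppose that $G$ has $n$ vertices, $e(G)>n^2/4$, $b(G)\le b$ and $t(G)\le b^2d+o(n^3)$. Then $G$ differs in $o(n^2)$ pairs from a prism in which $U_1,U_2,V_1,V_2$ have size $b+o(n)$ and $U_3,V_3$ have size $pb+o(n)$.
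\end{lemma}

\proof Put $\Phi=\theta-\nu+4-7\sigma/\nu$, and keep $b$ fixed. Deleting an $\eta$-removable vertex $w$ lowers $\nu$ by $1/b$, lowers $\theta$ by $\tau(w)/b$, and raises $\sigma$ by $|x(w)|/b-1/(4b^2)>0$. So it lowers $\Phi$ by at least $\eta/b-1/(2b^2)$.

We first show that $\Phi\ge-1/b$ for every graph satisfying the hypotheses of Lemma \ref{ineq}. Delete $0$-removable vertices until $\nu=4$ or none is left. This takes at most $2b$ steps, so it suffices to show that $\Phi\ge0$ at the end. If $\nu=4$, this follows from Lemma \ref{ineq}(a). Otherwise suppose that $\Phi<0$. Parts (b) and (a) give, respectively,
$$\theta>\frac{\nu^2}{21-\nu}\qquad\text{and}\qquad\theta<\frac{\nu^2(\nu-4)}{\nu^2+7\nu-42}.$$
These imply $\nu^2-9\nu+21<0$, which holds for no real $\nu$.

For the given $G$ we therefore have $\Phi=o(1)$. Let $\eta=(\Phi+2/b)^{1/2}$, and delete $\eta$-removable vertices as long as possible. Each step lowers $\Phi$ by at least $\eta/(2b)$, so the process stops after at most $2\eta b=o(n)$ steps. At that point $\theta-\nu+4=o(1)$ and $\theta=2p+o(1)$. By Lemma \ref{ineq}(b), each of $W$, $\|x\|$ and $\xi$ is $o(1)$. Hence $\|x\|$ and $\xi$ are $o(1)$ for $G$ too.

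By Lemma \ref{removal}, we can change $o(n^2)$ pairs of $G$ to obtain $G'$ with no induced member of $\cF$. All but $o(n)$ vertices of $G'$ have degree $n/2+o(n)$, and $t(G')=(2p+o(1))b^3$. A neighborhood in $G'$ has no triangle and no induced $2K_2$ or $P_4$, so it is a complete bipartite graph plus isolated vertices.

As $t(G')=\Omega(n^3)$, there is a triangle $w_1w_2w_3$ all of whose books have size $\Omega(n)$. For $\{i,j,k\}=\{1,2,3\}$ put $U_i=N(w_j)\cap N(w_k)$. By the structure of neighborhoods, $U_1,U_2,U_3$ induce a complete tripartite graph, and every edge between $U_j$ and $U_k$ has common neighborhood exactly $U_i$. So any other vertex has at most one neighbor in each triangle of this tripartite graph. It also has at least one, by the choice of $\cF$. Its neighborhood in $U_1\cup U_2\cup U_3$ is therefore exactly one $U_i$, and we put it in $V_i$. Each $V_i$ is independent, since all edges inside $N(w_i)$ join $U_j$ to $U_k$. Thus $G'$ is a subgraph of a prism.

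Each $U_i$ contains a vertex of degree $n/2+o(n)$, so $|U_j|+|U_k|+|V_i|=n/2+o(n)$. It follows that $\sum|U_i|=n/2+o(n)$ and $|V_i|=|U_i|+o(n)$. By (\ref{Q}), $G'$ misses only $o(n^2)$ edges of the prism.

Finally let $z_i=|U_i|/b$, with $z_3$ smallest. We have $z_i\le1+o(1)$ because $b(G)\le b$. Also $\sum z_i=2+p+o(1)$ and $z_1z_2z_3=p+o(1)$. The identity
$$z_1z_2z_3-(z_1+z_2+z_3-2)=(1-z_1)(1-z_2)+(1-z_3)(1-z_1z_2)$$
now gives $z_1,z_2\to1$ and $z_3\to p$. \qed

\section{Proofs}

{\bf Proof of Theorem \ref{main}.} Let $T$ be the claimed value and let $G$ be extremal. The constructions give $t(G)\le T$. If the theorem failed for infinitely many $n$, we could pass to a subsequence lying in one of the following three cases.

\medskip\noindent{\bf Case 1: $b\ge n/3+1$.}
Put $k=\lfloor n/2\rfloor$, so that $k+1-b\le n/6$. Take the partition from Lemma \ref{cut}, and let $I$ be the number of edges inside the parts. Among these edges choose one, say in $X$, with the fewest common neighbors in the opposite part. Let that number be $c\le b$. At least $|Y|-c$ pairs in $X\times Y$ are non-edges, and $\lfloor n^2/4\rfloor-|X||Y|\ge k-|Y|$. Hence $I\ge k+1-c$.

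If $c\ge k+1-b$, then $t(G)\ge c(k+1-c)\ge T$ by concavity. Otherwise $I>b$, and $t(G)\ge nI/6>T$.

\medskip\noindent{\bf Case 2: $(1/4-o(1))n\le b<n/3+1$.}
Here $t(G)=o(n^3)$. By Lemma \ref{cut}, a maximum cut $X\cup Y$ has parts of size $n/2+o(n)$, with $o(n^2)$ non-edges between them. Let $C$ be the set of vertices with more than $n/100$ non-neighbors in the opposite part. Then $K=|C|=o(n)$. The sets $A=X\setminus C$ and $B=Y\setminus C$ are independent since $b(G)\le b$, so $K\ge1$. Call the non-edges between $A$ and $B$ \emph{missing pairs}, and let $M=o(n^2)$ be their number.

As in \cite{CFS}, every degree is at least $\min\{|A|,|B|\}=n/2-o(n)$. Otherwise we could replace a neighborhood by $A$ or $B$ and then delete an edge of a triangle, contradicting extremality. For $v\in C$, write $b-f_v$ and $b-g_v$ for its numbers of neighbors in $A$ and in $B$. Since the cut is maximum, both are at most $0.49n+o(n)$, and so both are at least $n/200$.

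For adjacent $u\in A$ and $v\in C$, let $c(u,v)$ count their common neighbors in $C$. Let $\mu(u,v)$ count the neighbors of $v$ that form a missing pair with $u$. The book on $uv$ gives
\begin{equation}\label{book}
c(u,v)\le g_v+\mu(u,v).
\end{equation}
The same holds for $u\in B$, with $f_v$ in place of $g_v$. Summing over $u$ shows that $f_v,g_v\ge-200M/n$. Put
$$F=\sum_{v\in C}(f_v+g_v),\qquad H=F+M.$$
Then $\sum_v(|f_v|+|g_v|)+M=(1+o(1))H$, and $\sum_vf_vg_v\ge-O(KM)$. If $R$ is the number of triangles with exactly two vertices in $C$, we obtain
\begin{equation}\label{count}
t(G)\ge\sum_{v\in C}(b-f_v)(b-g_v)-KM+R\ge Kb^2-bH+R.
\end{equation}

Suppose first that $b>n/4$. Each $v\in C$ has $2b-f_v-g_v\ge n/2-o(n)$, so it forms at least $b(n/2-b)-o(n^2)=(1-o(1))T$ triangles with $A$ and $B$. Hence $K=1$. Then $e(G)\le\lfloor(n-1)^2/4\rfloor+2b-H$, so $H\le2b-\lfloor n/2\rfloor-1$. Now (\ref{count}) gives $t(G)\ge T$.

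For the rest of Case 2 let $0\le d=o(n)$. Put $\ell=K-d$ and $r=e(G[C])-\lfloor K^2/4\rfloor$. Then $|A|+|B|=4b-\ell$. Since $|A||B|+2bK-H+e(G[C])=e(G)>n^2/4$, we have
\begin{equation}\label{edges}
H+\frac{(|A|-|B|)^2}4<\frac{K\ell}2+r.
\end{equation}

\noindent{\bf Claim 1.} $\ell\in\{1,2\}$, $H\le2K$, and $f_v,g_v\ge0$ for all $v\in C$.

\smallskip\noindent{\bf Proof of Claim 1.} A vertex of $A\cup B$ is adjacent to exactly one end of at most $\lfloor K^2/4\rfloor$ edges of $G[C]$. Counting these incidences edge by edge gives
$$4b\,e(G[C])-\sum_{v\in C}\deg_C(v)(f_v+g_v)-2R\le(4b-\ell)\lfloor K^2/4\rfloor,$$
and hence
\begin{equation}\label{r}
4br\le2R+(1+o(1))KH-\ell\lfloor K^2/4\rfloor.
\end{equation}
Summing (\ref{book}) over all edges leaving $C$ gives $2R\le(1+o(1))bH$. Substituting into (\ref{edges}), we get $(3/4-o(1))H<(1/2-o(1))K\ell$. So $\ell\ge1$ and $H\le K\ell$. As $T\le(d+2)b^2$, (\ref{count}) gives $(\ell-2)b\le H\le K\ell$, which forces $\ell\le2$. Now $M=o(n)$, so the integers $f_v,g_v\ge-200M/n$ are nonnegative. \qed

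Inclusion-exclusion gives the following fact.
\begin{quote}
$(*)$ The numbers of common neighbors in $A\cup B$ of the three edges of a triangle in $C$ sum to at least $2b-F=(2-o(1))b$.
\end{quote}

\noindent{\bf Claim 2.} $\ell=2$.

\smallskip\noindent{\bf Proof of Claim 2.} Suppose that $\ell=1$. Repeatedly delete any vertex of $C$ whose degree is at most half the current order. This preserves $\ell=1$, the inequality $e(G)>n^2/4$, and $H=o(b)$; we use the same notation for the graph that remains. Every $v\in C$ now has $\deg_C(v)\ge K/2+f_v+g_v$.

For $u\in A\cup B$, let $\mu(u)$ count the missing pairs containing $u$. If $u\in A$ is adjacent to $v\in C$, then $c(u,v)\ge\deg_C(u)+\deg_C(v)-K$, so (\ref{book}) gives
$$\deg_C(u)\le K/2+\mu(u)-f_v.$$
The same holds in $B$ with $g_v$. In particular $\deg_C(u)\le K/2+\mu(u)$ for every $u\in A\cup B$. If some $f_v$ or $g_v$ were positive, summing over $A\cup B$ would give
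$$2bK-F\le(4b-1)K/2+2M-(b-F),$$
which is false. So $F=0$.

Summing only over the smaller of $A$ and $B$ gives $bK\le(2b-1)K/2+M$, so $M\ge K/2$. By (\ref{edges}), $r>0$, so $C$ contains a triangle. By $(*)$, one of its edges has a common neighbor $u$ with $\mu(u)=0$. This contradicts (\ref{book}). \qed

Put $h=\lceil d/2\rceil=\lfloor(K-1)/2\rfloor$, so that $T=Kb^2-(2b-1)h$. All terms of (\ref{edges}) are now integers. From it and (\ref{count}) we get
\begin{equation}\label{two}
H+\frac{(|A|-|B|)^2}4\le K+r-1,\qquad (2b-1)h+R\le bF+KM\le bH.
\end{equation}

\noindent{\bf Claim 3.} $G[C]$ is triangle-free.

\smallskip\noindent{\bf Proof of Claim 3.} By (\ref{two}), $R\le(r+1+o(1))b$, and $R\le(r+o(1))b$ if $K$ is odd. If $C$ contains a triangle, then $(*)$ gives $r\ge1$. So $G[C]$ has a book of size $\beta>K/6$. Its common edge has at most $b$ common neighbors in $A\cup B$, so $(*)$ gives $R\ge(1-o(1))(\beta+1)b$. Thus $r\ge(1/6-o(1))K$.

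On the other hand, (\ref{r}) gives $R\ge2br-O(K^2)$, so $r\le1+o(K)$. Hence $K$ is bounded and $r=1$. By $(*)$ again, $K$ is even. Rademacher's theorem then gives two triangles in $C$. Whether or not they share an edge, $(*)$ yields $R\ge(3-o(1))b$, a contradiction. \qed

So $r\le0$ and $H\le K-1\le2h+1$. We must have $F\ge2h$, as otherwise $bF+KM\le b(2h-1)+2K<(2b-1)h$. Therefore
\begin{equation}\label{last}
M-r+\frac{(|A|-|B|)^2}4\le K-1-F\le K-1-2h\le1.
\end{equation}

Suppose that $M=1$, with missing pair $u\in A$, $u'\in B$. By (\ref{last}) and Mantel's theorem, $F=2h$, $|A|=|B|=2b-1$ and $G[C]=K_{h+1,h+1}$. If $h=0$, then $d=0$ and $R\ge2$, so (\ref{count}) gives $t(G)\ge2b^2=T$. We show that $h\ge1$ is impossible.

Pick $v\in C$ with $f_v=g_v=0$. Any neighbor of $v$ in $C$ with $f=0$ shares a neighbor in $A$ with $v$. By (\ref{book}), there is at most one such vertex, and the shared neighbor is $u$. The same holds for $g$, $B$ and $u'$. Since $F=2h$, all vertices in the class of $v$ have $f=g=0$. In the other class there is exactly one $v'$ with $f_{v'}=0$ and exactly one $v''$ with $g_{v''}=0$, and all remaining values equal $1$. Now $v'$ shares $u$ with every vertex in the class of $v$, so $c(u,v')\ge h+1\ge2$. By (\ref{book}), $g_{v'}=1$ and $v'$ is adjacent to $u'$. Then $v'\ne v''$ and $c(u',v)\ge2$, contrary to (\ref{book}).

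Suppose finally that $M=0$, and put $\varphi_v=f_v+g_v$. Every edge $vv'$ in $C$ has $\varphi_v+\varphi_{v'}\ge2$. Indeed, if $v$ and $v'$ have a common neighbor in $A\cup B$, then both terms are positive by (\ref{book}); if not, use $|A|+|B|=4b-2$. As $F<K$, the graph $G[C]$ has no perfect matching.

If $K$ is odd, then $r=0$ by (\ref{last}), so $G[C]=K_{h,h+1}$. If $K$ is even, then $G[C]$ has at least $K^2/4-1$ edges. A triangle-free non-bipartite graph on $K$ vertices has $K\ge5$ and at most $(K-1)^2/4+1$ edges \cite{E}. So $G[C]$ is bipartite, and having no perfect matching, it is $K_{h,h+2}$.

For both parities, (\ref{last}) now gives $F=2h$ and $|A|=|B|=2b-1$. If $h=0$, then $d=0$ and $t(G)\ge2b^2=T$. If $h\ge1$, the condition on edges forces $\varphi=2$ on the smaller class and $\varphi=0$ on the larger one. So adjacent vertices of $C$ have complementary neighborhoods in $A\cup B$, and $G=\Pi_{n,b}$.

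\medskip\noindent{\bf Case 3: $n/b\to4+2p$ with $0<p\le1$.}
Up to (\ref{lower}) we use only the hypotheses of Lemma \ref{stab}, so that the argument also serves for Theorem \ref{surplus}. Put $N=6b-n$.

Take the prism given by Lemma \ref{stab}. All but $o(n)$ vertices are \emph{typical}, meaning that their neighborhoods in $G$ and in the prism differ in $o(n)$ vertices. Say that $v$ \emph{sees} a class if it has a typical neighbor there. In that event $v$ has at most $b+o(n)$ neighbors in the three adjacent classes together. So $\deg v\le2b+o(n)$ if $v$ sees both $U_i$ and $V_i$ for some $i$, or sees exactly the three $U_i$, or sees exactly the three $V_i$. In every other case, all but $o(n)$ neighbors of $v$ lie in the three classes adjacent to some class $X(v)$.

Call $v$ \emph{good} if $\deg v\ge n/2-pb/4$, and \emph{bad} otherwise. Move each good vertex to $X(v)$ and set the bad vertices aside. This affects only $o(n)$ vertices. Two good vertices in equal or non-adjacent classes have at least $(1+p/2-o(1))b>b$ common neighbors, so they are not adjacent. Thus the good vertices induce a spanning subgraph of a prism
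$$\Pi(b-a_1,\,b-a_2,\,b-a_3;\ b-a_1-\delta_1,\,b-a_2-\delta_2,\,b-a_3-\delta_3),$$
where $a_1$, $a_2$ and all $\delta_i$ are $o(n)$. Let $M$ be the number of its edges absent from $G$. Let $k$ be the number of bad vertices, and put
$$f_v=n/2-\deg v,\qquad L=M+\sum_{v\text{ bad}}f_v.$$
Since $f_v>pb/4$ for bad $v$, we have $k=O(L/b)$ and $k^2=o(L)$. Counting edges gives $e(G)\le n^2/4+k^2/4+Q(\delta)-L$, so
\begin{equation}\label{QL}
Q(\delta)\ge e(G)-n^2/4+(1-o(1))L>0.
\end{equation}
By (\ref{Q}) and its symmetry, $\delta_i\delta_j\ge Q(\delta)$ for $i\ne j$. Exchanging the roles of $U$ and $V$ if necessary, we may assume that all $\delta_i\ge1$. Put $s=\delta_1+\delta_2+\delta_3$. Again by (\ref{Q}), each $\delta_i$ is less than twice the sum of the other two. So any two of them sum to more than $s/3$.

A bad vertex $v$ lies in at least
$$pb^2-bf_v-o(n^2)=b^2-bN/2-(1+o(1))bf_v$$
triangles whose other vertices are good. This is trivial if $\deg v\le2b+o(n)$. Otherwise let $y,z\le b+o(n)$ be its numbers of neighbors in the two classes forming a triangle with $X(v)$. Then $y+z\ge(1+p)b-f_v-o(n)$, and $yz\ge b(y+z-b)-o(n^2)$.

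For $y\in\mathbb{R}^3$ put $E(y)=y_1y_2+y_1y_3+y_2y_3$ and $P(y)=bE(y)-y_1y_2y_3$. Since $\sum(2a_i+\delta_i)=N+k$, our prism has exactly $b^2(d-k)+P(a)+P(a+\delta)$ triangles. Each absent edge destroys at most $(1+o(1))b$ of them.

Let $j=\max\{0,-a_1,-a_2,-a_3\}$. Suppose that $U_i$ has size $b+j$. There is a matching of size $\Omega(b)$ in $G$ between the other two $U$-classes, and the ends of each of its edges miss at least $j$ edges to $U_i$. So $M=\Omega(jb)$, and by (\ref{QL}),
\begin{equation}\label{jk}
j+k=O(L/b)=O(s^2/b)=o(s).
\end{equation}
As $s\le N+k+6j$, it follows that $s\le(1+o(1))N$ and that each $|a_i|=O(N)$.

Now replace each $a_i$ by $\max\{a_i,0\}$. This changes $P(a)$ and $P(a+\delta)$ by $O(jbN)$. Afterwards $P(a)\ge0$ and $N\le\sum(2a_i+\delta_i)\le N+O(j+k)$. We conclude that
\begin{equation}\label{lower}
t(G)\ge b^2d+P(a)+P(a+\delta)-(1+o(1))bL-O\big((j+k)bN\big).
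\end{equation}

Since $a_1+\delta_1=o(b)$, we have $P(a+\delta)\ge(1-o(1))bE(a+\delta)$. Moreover
$$E(a+\delta)\ge3Q(\delta)\ge(3-o(1))L\qquad\text{and}\qquad E(a+\delta)\ge\frac N6\cdot\frac s3,$$
the latter because the largest entry of $a+\delta$ is at least $N/6$. So (\ref{lower}) gives $t(G)\ge b^2d+(1/27-o(1))bNs$. But $T\le b^2d+b(N+1)$, so $s=O(1)$. By (\ref{jk}) and (\ref{QL}), $j=k=0$ and $M=O(1)$.

Thus $G$ is a prism with $M$ edges removed, whose class sizes satisfy $u_i\le b$, $v_i\le b-1$ and $\sum u_i=(n+s)/2$. Relabel so that $\delta_1\le\delta_2\le\delta_3$, and put $w_i=b-1-v_i\ge\delta_i-1$. The smallest $w_i$ is $o(b)$. Hence
$$u_1u_2u_3=b^2\Big(\frac{n+s}2-2b\Big)+P(a),$$
$$v_1v_2v_3=(b-1)^2\Big(\frac{n-s}2-2b+2\Big)+(1-o(1))bE(w).$$
Let $s_0=3$ for odd $n$ and $s_0=4$ for even $n$. Then $s\ge s_0$, and
$$t(G)-T\ge(b-\tfrac12)(s-s_0)+P(a)+(1-o(1))bE(w)-bM.$$
We have $M<Q(\delta)\le\delta_1\delta_2$, so
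$$M\le\delta_1\delta_2-1\le E(\delta_1-1,\delta_2-1,\delta_3-1)\le E(w).$$
If $M\ge1$, then $\delta_2\ge2$ and $s\ge5$, and we get $t(G)>T$ because $M$ is bounded. So $M=0$, $s=s_0$ and $P(a)=E(w)=0$. Then two of the $v_i$ equal $b-1$, and the corresponding $u_i$ equal $b$. Hence $G=\Pi_{n,b}$. \qed

\bigskip\noindent{\bf Proof of Theorem \ref{surplus}.} We may assume that $n/b\to4+2p$ with $0<p<1$, so that $N=6b-n=\Omega(b)$. We keep the notation of Case 3.

For the upper bound, choose $\delta_1,\delta_2$ as equal as possible with sum $\lceil2\sqrt q\,\rceil$. Then $\delta_1\delta_2\ge q$. Choose $\delta_3\in\{\delta_1+\delta_2-1,\delta_1+\delta_2\}$ so that $s\equiv n\pmod2$, and let $a=(0,0,(N-s)/2)$. The resulting prism has $n$ vertices, $\lfloor n^2/4\rfloor+\delta_1\delta_2$ edges, and classes of size at most $b$. Its number of triangles is
$$b^2d+P(a+\delta)=b^2d+\big(\tfrac12+o(1)\big)(\delta_1+\delta_2)bN.$$

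Now let $G$ be extremal. By the upper bound it satisfies the hypotheses of Lemma \ref{stab}, so (\ref{QL}), (\ref{jk}) and (\ref{lower}) hold for its parameters $a,\delta$. By (\ref{QL}), $\delta_1\delta_2\ge q-1/4$. Hence $\delta_1\delta_2\ge q$ and $\delta_1+\delta_2\ge\lceil2\sqrt q\,\rceil$. Since $a_3=(1/2+o(1))N$,
$$P(a+\delta)\ge ba_3(\delta_1+\delta_2)=\big(\tfrac12+o(1)\big)(\delta_1+\delta_2)bN.$$
The negative terms in (\ref{lower}) are $O(bL)=o(b^2s)$, and $s<3(\delta_1+\delta_2)$. This proves the formula.

It remains to show that $j=k=0$. If not, then $L=\Omega(b)$ by (\ref{jk}). Put $\lambda=L/(4Q(\delta))\le1/4+o(1)$. Since $\lambda s\ge L/(4s)$ and $s=o(b)$, both $L/b$ and $j+k+1$ are $o(\lambda s)$.

Choose positive integers $\delta_i^*=(1-\lambda)\delta_i+O(1)$ whose sum has the parity of $n$. Let $a^*=(a_1,a_2,a_3^*)$, with $a_3^*$ determined by $\sum(2a_i^*+\delta_i^*)=N$. Then $a_3^*=a_3+O(\lambda s)$. The corresponding prism has $n$ vertices and classes of size at most $b$. It has at least $e(G)$ edges, by (\ref{QL}) and
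$$Q(\delta^*)\ge(1-2\lambda)Q(\delta)-O(s)=Q(\delta)-(1/2+o(1))L.$$
In the region concerned, the first two partial derivatives of $P$ are $(1/2+o(1))bN$ and the third is $o(b^2)$. So this prism has at most
$$b^2d+P(a)+P(a+\delta)-\Omega(\lambda sb^2)$$
triangles. As $bL=o(\lambda sb^2)$, (\ref{lower}) shows that this is less than $t(G)$, a contradiction. \qed

\section{Concluding Remarks}

$\bullet$ Theorem \ref{main} describes both scaling windows asked about in \cite{M}. If $b=\lfloor n/2\rfloor-i>n/4$ with $i\ge0$, then $t(n,b)=(i+1)b$. If $b=n/4+o(n)$, then $t(n,b)\sim n^2/16$ for $b>n/4$, while $t(n,b)\sim(n-4b+2)n^2/16$ for $b\le n/4$. Cases 1 and 2, which contain these windows, use no removal lemma, and Case 1 is valid for every $n$.
\medskip

$\bullet$ Suppose that $n=6b-2$ or $n=6b-1$. Then the inequality $3\le s\le(1+o(1))N$ from Case 3 fails. So for large $n$, any graph with $e(G)>n^2/4$ and $b(G)\le b$ has at least $(1/108+c)n^3$ triangles, for an absolute constant $c>0$. We have not decided whether such graphs exist at all.
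\medskip

$\bullet$ Our methods do not determine $t(n,b,q)$ when $q$ is a general constant multiple of $n^2$. For $b\ge n/3$ there is a natural candidate. Take $K_{a,a}$ with $b\le a\le n/2$, and add $n-2a$ independent vertices, each with $b$ neighbors in each part. This graph has $a^2+2b(n-2a)$ edges and $b^2(n-2a)$ triangles, and we conjecture that it is extremal.

\end{document}
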